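\documentclass[12pt]{iopart}

\usepackage{iopams}

\newcommand{\trc}{\mathrm{tr}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bD}{\bar{\Delta}}

\begin{document}

\title{Analytical level crossings and energy bounds for multilevel hybrid mechanical systems with linear and quadratic coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a mechanical oscillator coupled, both linearly and quadratically, to a system with an arbitrary number $n$ of levels.
Its spectrum is shown to be organized by an explicit, equally spaced sequence of baselines $\lambda_k$.
Every $n$-fold level crossing lies on a baseline, joins the levels numbered $k,\ldots,k+n-1$, and is determined by a finite set of algebraic equations.
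Above an explicit threshold, the $j$th level lies between $\lambda_{j-n+1}$ and $\lambda_j$, and it reaches either end only at such a crossing.
For two-level systems this classifies all degeneracies.
With linear and quadratic coupling to the level splitting, the crossings on the $k$th baseline are the common zeros of two Pfaffians, and their number has the sharp bound $\lfloor k^2/4\rfloor$.
Closed forms are obtained for a true crossing of the unbiased mixed Rabi model and for a triple crossing of a three-level system.
\end{abstract}

\maketitle

\section{Introduction}

A mechanical resonator whose motion shifts the levels of a superconducting circuit, a spin or an atom is a basic element of hybrid quantum devices~\cite{Treutlein,Armour}.
Its spectrum is usually studied after two truncations: only two internal states are kept, and the level shift is taken to be linear in the displacement.
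What remains is the asymmetric quantum Rabi model.

The degeneracies of this model are now well understood.
Following Braak's solution~\cite{Braak}, Zhong \emph{et al}~\cite{Zhong} obtained the regular levels from a Wronskian of confluent Heun functions, and exceptional levels from the truncation of these functions.
They found that two exceptional levels can merge when the bias is a multiple of half the oscillator frequency, and verified this for a low-lying pair.
Li and Batchelor~\cite{Li} gave the constraint polynomials for all such pairs.
Kimoto, Reyes-Bustos and Wakayama~\cite{KRW} proved that the crossings occur in general and that there are no others.
The associated hidden symmetry has also been constructed~\cite{MBB,Kollar}.
Parallel results exist for purely two-photon coupling~\cite{MS,XieChen,RBW}.
For the unbiased Rabi model, Batchelor and Li~\cite{BL} have recently identified the ordered index of each crossing and bounded the level count above an energy threshold.

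Much less is known once either truncation is removed.
The mixed Rabi model, with one- and two-photon terms together, has been solved in terms of $4\times4$ transcendental determinants, and the crossings of the unmixed models were reported to turn into avoided crossings~\cite{Duan}.
For more than two levels there are solutions of particular symmetric models, such as the three-qubit Dicke model~\cite{Dicke} and the chiral $Z_N$ model~\cite{Zhang}.
We are not aware of a classification of crossings for mixed coupling, or for a general multilevel system.

In the present paper both truncations are removed together.
The individual eigenfunctions are then no longer given by Heun functions, but at a crossing of maximal multiplicity the logarithmic derivative of the matrix of eigenfunctions is still rational.
This leads to algebraic conditions for all such crossings, together with their energies and level numbers.
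The same analysis confines every level above an explicit threshold to a sharp window.
For two levels, the conditions are reduced to a pair of constraint polynomials, which show that the crossings of~\cite{Zhong,Li,KRW} survive a weak quadratic coupling at shifted parameter values.

\section{Hamiltonian}

We consider $n$ internal states coupled to one mechanical mode, in units $\hbar=\omega=1$, with $x=(a+a^\dagger)/\sqrt2$ and $p=-i\,d/dx$.
Expanding the internal energies and transition amplitudes to second order in $x$ gives a Hamiltonian of the form
\begin{equation}
H=Mp^2+V(x),\qquad V(x)=V_2x^2+V_1x+V_0. \label{H}
\end{equation}
The coefficients are Hermitian $n\times n$ matrices, and stability is ensured by taking $M$ and $V_2$ positive definite.
Nothing else is assumed, and the matrices need not commute.
We define $H$ by its quadratic form on the functions for which $\psi'$ and $x\psi$ are square integrable.
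Its spectrum is discrete, and we list it with multiplicity as $E_0\le E_1\le\cdots$.

For a Cooper pair box coupled to a vibrating gate, the model of~\cite{Zhong} is
\begin{equation}
H_R=a^\dagger a+g\sigma_z(a+a^\dagger)+\epsilon\sigma_z-\Delta\sigma_x. \label{HR}
\end{equation}
Keeping the next term in the expansion of the gate capacitance gives
\begin{equation}
H_Q=H_R+\chi\sigma_z(a+a^\dagger)^2,\qquad |\chi|<1/4, \label{HQ}
\end{equation}
while the mixed Rabi model~\cite{Duan}, here with a bias, is
\begin{equation}
H_M=H_R+g_2\sigma_z(a^2+a^{\dagger2}),\qquad |g_2|<1/2. \label{HM}
\end{equation}
Keeping $n$ charge states with linear coupling gives instead
\begin{equation}
H_n=a^\dagger a+G(a+a^\dagger)+C, \label{Hn}
\end{equation}
with $G$ and $C$ Hermitian.
All four are special cases of (\ref{H}), as are the biased Dicke and Rabi--Stark models in their stable range.

\section{Analytical energy spectrum}

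In this section we first introduce the baselines and rewrite the eigenvalue problem as a matrix Riccati equation.
The two general results, (I) and (II), are given in Sec.~3.2.
The constraint polynomials for two-level systems, result (III), are given in Sec.~3.3.
Throughout, $\cN(E)$ is the number of levels strictly below $E$, and $m(E)$ is the multiplicity of $E$, which is zero if $E$ is not a level.
We write $\{X,Y\}=XY+YX$.

\subsection{Eigenvalue problem}

For real $E$, define
\begin{equation}
K=M^{-1/2}(H-E)M^{-1/2}=-\frac{d^2}{dx^2}+U(x). \label{K}
\end{equation}
A congruence preserves the index and nullity of a quadratic form.
Hence $K$ has $\cN(E)$ negative eigenvalues and a kernel of dimension $m(E)$.

Let $\Omega=(M^{-1/2}V_2M^{-1/2})^{1/2}$.
Since the map $X\mapsto\{\Omega,X\}$ is invertible, there are unique Hermitian matrices $B$ and $N=N(E)$ such that
\begin{equation}
U(x)=(\Omega x+B)^2-\Omega-\{\Omega,N\}. \label{U}
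\end{equation}
Here $\{\Omega,B\}=M^{-1/2}V_1M^{-1/2}$, and $N$ is unchanged by a shift of $x$.
Its trace,
\begin{equation}
w(E)=\trc N=\frac12\trc\left[\Omega^{-1}\left(B^2-U(0)\right)\right]-\frac n2, \label{w}
\end{equation}
is an affine function of $E$ with positive slope $\frac12\trc(\Omega^{-1}M^{-1})$.
We define the baselines $\lambda_k$ by
\begin{equation}
w(\lambda_k)=k,\qquad k\in\mathbb{Z}. \label{base}
\end{equation}
For example, $\lambda_k=[k+\trc(C-G^2)]/n$ for $H_n$, and $\lambda_k=k/2-g^2$ for $H_R$.

The solutions of $K\psi=0$ are entire functions.
Those which are square integrable at $\pm\infty$ form a space of dimension $n$, and we collect a basis as the columns of a matrix $Y_\pm(x)$.
The matrices $R_\pm=Y_\pm'Y_\pm^{-1}$ are Hermitian for real $x$ and obey
\begin{equation}
R'+R^2=U. \label{Ric}
\end{equation}
As shown in Appendix A, they have the expansion
\begin{equation}
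R_\pm(x)=-\Omega x-B+\frac Nx+O(x^{-2}),\qquad |x|\to\infty,\quad \pm\re x\ge0. \label{asym}
\end{equation}
In particular $m(E)\le n$, with equality exactly when $R_+=R_-$.

The following converse will be used twice.
Suppose that (\ref{Ric}) has a rational solution $R=-\Omega x+O(1)$.
A local fundamental matrix of $Y'=RY$ then satisfies $Y''=UY$, and so is entire.
The relation $Y'=RY$ persists by analytic continuation and forces Gaussian decay at both ends of the real axis.
Thus a rational solution of this form implies $m(E)=n$.

\subsection{Energy spectrum}

We begin with the crossings of maximal multiplicity.

\medskip\noindent
\textbf{(I)} \emph{An energy $E$ is $n$-fold degenerate if and only if there are distinct real numbers $x_1,\ldots,x_r$ and nonzero orthogonal projections $\Pi_1,\ldots,\Pi_r$, with $r\ge0$, such that}
\begin{equation}
(\Omega x_j+B)\Pi_j=\sum_{i\ne j}\frac{\Pi_i\Pi_j}{x_j-x_i}\quad(1\le j\le r),\qquad \sum_{j=1}^r\Pi_j=N(E). \label{Bethe}
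\end{equation}
\emph{In that case, with $k=\sum_j\mathrm{rank}\,\Pi_j$,}
\begin{equation}
E=\lambda_k=E_k=E_{k+1}=\cdots=E_{k+n-1}. \label{label}
\end{equation}
\emph{The eigenfunctions are the columns of $M^{-1/2}Y$, where $Y'=RY$ and}
\begin{equation}
R(x)=-\Omega x-B+\sum_{j=1}^r\frac{\Pi_j}{x-x_j}. \label{rat}
\end{equation}

To see this, suppose that $m(E)=n$, and write $Y=Y_+$ and $R=R_+=R_-$.
The two expansions (\ref{asym}) together cover a neighbourhood of infinity, so the meromorphic matrix $R$ is rational.
Since $\trc R=(\log\det Y)'$, integration around a large circle shows that $\det Y$ has exactly $w(E)$ complex zeros, counted with multiplicity.
By the oscillation formula (\ref{Morse}), exactly $\cN(E)$ of them are real.
We show in Appendix B that, at any energy,
\begin{equation}
m(E)=n\quad\Longrightarrow\quad\cN(E)=w(E). \label{index}
\end{equation}
All the zeros are therefore real.
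At each of them $R$ has a simple pole, whose residue is an orthogonal projection with rank equal to the order of the zero (Appendix A).
This gives (\ref{rat}), (\ref{label}) and $\sum_j\Pi_j=N$.

It remains to substitute (\ref{rat}) into (\ref{Ric}).
The double poles cancel because $\Pi_j^2=\Pi_j$, and the polynomial part is (\ref{U}) with $N=\sum_j\Pi_j$.
The residue at $x_j$ is $\{\Pi_j,R_j\}$, where $R_j$ is the regular part of $R$ at $x_j$.
As $R_j$ is Hermitian, this residue vanishes exactly when $R_j\Pi_j=0$, which is the first equation in (\ref{Bethe}).
Conversely, any solution of (\ref{Bethe}) gives a rational solution of (\ref{Ric}), and hence $m(E)=n$.
This proves (I).

For $n=1$, equations (\ref{Bethe}) are the Stieltjes relations for the zeros of Hermite polynomials~\cite{Szego}, and the contour integral is the quantization rule of Leacock and Padgett~\cite{LP}.
Related conditions with projection residues occur for monodromy-free matrix potentials~\cite{GV}.

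The baselines also control the rest of the spectrum.
Define the threshold
\begin{equation}
E_*=\min_{x\in\mathbb{R}}\ \left[\textrm{largest eigenvalue of }V(x)-M^{1/2}\Omega M^{1/2}\right]. \label{Estar}
\end{equation}
Taking $x=0$ shows that $E_*\le\max\mathrm{spec}\,C-1$ for $H_n$, and that $E_*<\sqrt{\epsilon^2+\Delta^2}-\frac12$ for $H_R$, $H_Q$ and $H_M$.
The following is proved in Appendix B.

\medskip\noindent
\textbf{(II)} \emph{For every $E>E_*$,}
\begin{equation}
w(E)\le\cN(E)\le\cN(E)+m(E)\le w(E)+n. \label{count}
\end{equation}
\emph{The two outer inequalities are equalities if $m(E)=n$, and both are strict otherwise.}

\medskip
At $E=E_j$ we have $\cN\le j$ and $\cN+m\ge j+1$.
Every level above the threshold therefore satisfies
\begin{equation}
\lambda_{j-n+1}\le E_j\le\lambda_j, \label{window}
\end{equation}
and either end is attained only at an $n$-fold crossing.
For two-level systems, taking $E=\lambda_k>E_*$ with $k\ge0$ gives the alternative
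\begin{equation}
E_k<\lambda_k<E_{k+1}\qquad\textrm{or}\qquad E_k=\lambda_k=E_{k+1}. \label{separate}
\end{equation}
The baselines thus separate consecutive levels, whatever the strength of the coupling.

The threshold cannot be lowered in general.
For $n=1$ the condition $E>E_*$ means $w(E)>-1$, and (\ref{count}) fails when $w(E)<-1$.
Below the threshold, even the unbiased Rabi model can have arbitrarily many levels in a unit interval~\cite{BL}.

As an example with $n>2$, take $H_3$ with $G=\mathrm{diag}(g_1,g_2,g_3)$ and distinct $g_j$.
Suppose that the numbers $d_j=\frac12\prod_{i\ne j}(g_j-g_i)$ are less than $1$, put $u_j=\sqrt{1-d_j}$, and choose
\begin{equation}
C_{jj}=g_j^2-1,\qquad C_{ij}=-u_iu_j\quad(i\ne j). \label{triple}
\end{equation}
With $\tau_i=\sum_{j\ne i}u_j^2/(g_j-g_i)$, the three independent states
\begin{equation}
\left[(a^\dagger+g_i-u_i^2\tau_i)|i\rangle+\sum_{j\ne i}\frac{u_iu_j}{g_j-g_i}|j\rangle\right]e^{-g_ia^\dagger}|\mathrm{vac}\rangle,\qquad i=1,2,3,
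\end{equation}
have energy zero.
Indeed, the $i$th component of the eigenvalue equation holds by the definition of $\tau_i$.
The $j$th component reduces to $g_j-g_i=d_j/(g_j-g_i)+d_i\tau_i$, which follows from $d_i\tau_i=\frac12\sum_{j\ne i}(g_j-g_i)$.
Since $w(0)=3$, result (I) identifies this triple crossing as $E_3=E_4=E_5=0$.

\subsection{Level crossings of two-level systems}

For $n=2$ every degeneracy is maximal, so (I) describes all level crossings.
We now make it explicit for Hamiltonians of the form $\mathrm{diag}(h_1,h_2)-\Delta\sigma_x$, where
\begin{equation}
h_j=M_j\left[p^2+\Omega_j^2(x-\bar x_j)^2-\Omega_j\right]+e_j
\end{equation}
is an arbitrary oscillator with frequency $\omega_j=2M_j\Omega_j$ and ground energy $e_j$.
Here $w=w_1+w_2$ with $w_j=(E-e_j)/\omega_j$.
On the $k$th baseline we put
\begin{equation}
l=w_1-w_2=\frac{2(e_2-e_1)-k(\omega_1-\omega_2)}{\omega_1+\omega_2},
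\end{equation}
which is an affine function of the bias.
The remaining parameters are
\begin{equation}
\fl \kappa=\frac{\Omega_1-\Omega_2}{\Omega_1+\Omega_2},\qquad
\gamma=\frac{2\Omega_1\Omega_2(\bar x_2-\bar x_1)}{(\Omega_1+\Omega_2)^{3/2}},\qquad
\bD=\frac{\Delta}{(\Omega_1+\Omega_2)\sqrt{M_1M_2}}.
\end{equation}
For $H_Q$ these follow from $\omega_{1,2}=\Omega_{1,2}=\sqrt{1\pm4\chi}$ and
\begin{equation}
\fl e_{1,2}=\frac{\omega_{1,2}-1}{2}-\frac{g^2}{\omega_{1,2}^2}\pm\epsilon,\qquad
\gamma=\frac{4\sqrt2\,g}{\omega_1\omega_2(\omega_1+\omega_2)^{3/2}},\qquad
\bD=\frac{2\Delta}{\omega_1+\omega_2}.
\end{equation}
For $H_M$, with $\beta=\sqrt{1-4g_2^2}$, we have $\kappa=2g_2$, $\gamma=2g/\sqrt\beta$, $\bD=\Delta$ and
\begin{equation}
\lambda_k=\frac{(k+1)\beta-1}{2}-\frac{g^2}{\beta^2},\qquad l=-\frac{2\epsilon}{\beta}-\frac{4g_2g^2}{\beta^3}. \label{dictM}
\end{equation}

We shift and rescale $x$ so that $\trc\Omega=1$ and $\trc B=0$, and conjugate by $\sigma_z$.
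At $E=\lambda_k$ the potential becomes $U=\frac12(S+\delta\sigma_z)+\bD\sigma_x$, where
\begin{equation}
\fl S=\frac{x^2+\eta^2}{2}-(k+1)-\kappa l,\qquad \delta=x\eta-l-\kappa(k+1),\qquad \eta=\kappa x+\gamma. \label{Sd}
\end{equation}
Let $\cP_k$ be the space of functions $q(x)e^{-x^2/2}$, with $q$ a polynomial of degree at most $k$.
Let $\cV_k$ be the subspace on which $\int y\,dx=\int\delta\,y\,dx=0$.
It does not depend on $l$.

Assume $\Delta\ne0$.
At a crossing, $R$ is real symmetric, and (\ref{rat}) shows that $y=\det Y$ lies in $\cP_k$.
As in the compound matrix method~\cite{NgReid}, we use $y$ as the unknown and write
\begin{equation}
R=\frac{y'+b\,\sigma_z+2\bD F\sigma_x}{2y}. \label{Ry}
\end{equation}
The $\sigma_x$, $\sigma_z$ and scalar parts of (\ref{Ric}) are then
\begin{equation}
\fl F'=y,\qquad b'=\delta y,\qquad I:=2yy''-y'^2-2Sy^2+b^2+4\bD^2F^2=0. \label{three}
\end{equation}
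Both $b$ and $F$ decay at $\pm\infty$, so $y\in\cV_k$.
With $\partial^{-1}=\int_{-\infty}^x$, differentiation gives $I'=2y\,\cL y$, where
\begin{equation}
\cL y=y'''-2Sy'-S'y+\delta\,\partial^{-1}(\delta y)+4\bD^2\partial^{-1}y. \label{L}
\end{equation}
Hence $\cL y=0$.
Conversely, let $y\in\cV_k$ be a real nonzero solution of $\cL y=0$, and put $F=\partial^{-1}y$ and $b=\partial^{-1}(\delta y)$.
Then $I$ is constant and decays, so $I=0$.
Also $y'/y=-x+O(1)$, $b/y=-\kappa x+O(1)$ and $F/y=O(1/x)$.
Thus (\ref{Ry}) is a rational solution of (\ref{Ric}) with $R=-\Omega x+O(1)$.
We conclude that
\begin{equation}
E_k=E_{k+1}\quad\Longleftrightarrow\quad\cL y=0\ \textrm{ for some nonzero }y\in\cV_k. \label{crit}
\end{equation}

This is a finite linear problem, and $\cL$ depends affinely on $l$ and $\mu=l^2+4\bD^2$.
Suppose that $\gamma\ne0$.
Then $\cV_0=\cV_1=\{0\}$.
For $k\ge2$, let $\phi_j=\mathrm{He}_j(x)e^{-x^2/2}$, with $\mathrm{He}_j$ the monic Hermite polynomial, and set
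\begin{equation}
\fl y_1=\gamma\phi_2-2\kappa\phi_1,\qquad y_j=\phi_{j+1}\quad(2\le j\le k-1),\qquad y_k=\phi_0,\qquad y_{k+1}=\phi_1. \label{basis}
\end{equation}
These form a basis of $\cP_k$, and the first $k-1$ of them form a basis of $\cV_k$.
Integration by parts shows that $\cL$ is antisymmetric on $\cV_k$.
We can therefore define an antisymmetric matrix $T$ of size $k+1$ by
\begin{equation}
T_{ij}=-T_{ji}=\int_{-\infty}^{\infty}y_i\,\cL y_j\,dx\quad(j\le k-1),\qquad T_{k,k+1}=0.
\end{equation}
Writing $T^{[\cdots]}$ for $T$ with the indicated rows and columns deleted, the constraint polynomials are the Pfaffians
\begin{equation}
(P_k,Q_k)=\left\{\begin{array}{ll}
(\mathrm{Pf}\,T^{[k+1]},\ \mathrm{Pf}\,T^{[k]}), & k\textrm{ even},\\[2pt]
(\mathrm{Pf}\,T^{[k,k+1]},\ \mathrm{Pf}\,T), & k\textrm{ odd}.
\end{array}\right. \label{Pf}
\end{equation}
Their properties are derived in Appendix C.

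\medskip\noindent
\textbf{(III)} \emph{Let $\Delta\ne0$ and $\gamma\ne0$. Then $E_0<E_1<E_2$. For $k\ge2$, the levels $E_k$ and $E_{k+1}$ cross if and only if}
\begin{equation}
P_k(l,\mu)=Q_k(l,\mu)=0. \label{PQ}
\end{equation}
\emph{For fixed $\kappa$ and $\gamma$, these equations have exactly $\lfloor k^2/4\rfloor$ complex solutions $(l,\mu)$, counted with multiplicity. The crossings are the real solutions with $\mu>l^2$. For fixed $k$ and $\gamma$ and sufficiently small $|\kappa|$, all solutions are real, simple and analytic in $\kappa$. If $|\gamma|$ has been chosen sufficiently small, all of them are crossings.}

\medskip
Thus there are at most $\lfloor k^2/4\rfloor$ crossings of $E_k$ and $E_{k+1}$ in the half plane of bias and $\Delta>0$, and this bound is attained.
Moreover, every crossing of $H_R$ with $g\Delta\ne0$ continues to an exact crossing of $H_Q$ and of $H_M$ at weak quadratic coupling.

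For the simplest case $k=2$, put $\varrho=\gamma^2+\kappa^2$.
Equation (\ref{Lxi}) gives
\begin{eqnarray}
\cL y_1&=&\left[2\gamma^2l+4\kappa(1-\varrho)\right]\phi_2+\gamma\left[4(1-\varrho)-2\kappa l-\mu\right]\phi_1\nonumber\\
&&+\left[(3\gamma^2+4\kappa^2)l+2\kappa\mu-2\kappa(1-\varrho)\right]\phi_0.
\end{eqnarray}
The last coefficient vanishes when the first two do.
Hence $E_2=E_3$ exactly when
\begin{equation}
l=-\frac{2\kappa(1-\varrho)}{\gamma^2},\qquad \bD^2=\frac{(1-\varrho)(\varrho^2-\kappa^2)}{\gamma^4}, \label{k2}
\end{equation}
and such a crossing exists if and only if $|\kappa|<\varrho<1$.
At $\kappa=0$ this is the familiar relation $\epsilon=0$, $\Delta^2+4g^2=1$.
For $\kappa\ne0$ we have $0<|l|<2$, so neither $w_1$ nor $w_2$ is an integer.
The crossing then lies on neither of the two oscillator ladders, where the exceptional levels of~\cite{Zhong} are found.

A bias is not needed for this crossing.
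Setting $\epsilon=0$ in (\ref{dictM}), with $g_2\ne0$, turns the first relation in (\ref{k2}) into $\gamma^4=4\beta^2(\beta^2-\gamma^2)$.
With $\theta=3-2\sqrt2$, the unbiased mixed Rabi model therefore has
\begin{equation}
\fl E_2=E_3=\frac{(4-\sqrt2)\beta-1}{2}\qquad\textrm{at}\qquad g^2=\frac{\sqrt2-1}{2}\,\beta^3,\qquad \Delta^2=\theta-\theta^2g_2^2, \label{mixed}
\end{equation}
for every $0<|g_2|<1/2$.
Along this curve the crossing is exact, although the model has no parity symmetry.

\section{Conclusion}

We have determined the maximal level crossings of a hybrid mechanical system with any number of internal states and with both linear and quadratic coupling.
They lie on equally spaced baselines, they join levels with known indices, and they satisfy the algebraic equations (\ref{Bethe}).
Above the threshold (\ref{Estar}), the same baselines bound every level, with equality only at these crossings.
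For two displaced oscillators joined by constant tunnelling, the crossings are the common zeros of two Pfaffians, and their number has a sharp bound.

The earlier methods~\cite{Braak,Zhong,Li,KRW} rely on regular singular points in the Bargmann representation and on the truncation of a local series.
The present approach uses only the behaviour of the Riccati matrix at infinity, which is why it tolerates unequal frequencies and noncommuting couplings.
For the linear two-level model it returns the known crossings.
At zero bias, (\ref{label}) and (\ref{count}) agree with the level indices and total counts in~\cite{BL}.

Two questions are left open.
For $n\ge3$, degeneracies of multiplicity between $2$ and $n-1$ are bounded by (\ref{window}) above the threshold, but are not classified here.
For $n=2$, we have not decided whether all solutions of (\ref{PQ}) remain real for every $k$ when the quadratic coupling is strong.

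\appendix

\section{Derivation of equation (\ref{asym}) and the oscillation formula}

Both the position and the momentum representation will be needed, so we treat the slightly more general operator
\begin{equation}
\cK=-\nabla^2+U(z),\qquad \nabla=\frac{d}{dz}-iA,\qquad U=\Omega^2z^2+U_1z+U_0. \label{Kgen}
\end{equation}
Here $A$, $U_1$ and $U_0$ are Hermitian, and $\Omega>0$.
For a square matrix solution $Y$ of $\cK Y=0$, the matrix $R=(\nabla Y)Y^{-1}$ satisfies
\begin{equation}
R'-i[A,R]+R^2=U,\qquad (\log\det Y)'=\trc R+i\,\trc A. \label{Ricgen}
\end{equation}
Define Hermitian matrices $B$ and $N$ by
\begin{equation}
\{\Omega,B\}=U_1-i[A,\Omega],\qquad \{\Omega,N\}=B^2-\Omega+i[A,B]-U_0. \label{BN}
\end{equation}
For $A=0$ this agrees with (\ref{U}).
The matrix $R_0=-\Omega z-B+N/z$ then satisfies the Riccati equation up to a remainder $\rho(z)=O(1/z)$.

We correct $R_0$ by a standard contraction argument~\cite{Wasow}.
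With $R=R_0+\Xi$ and $\zeta=z^2/2$, the equation becomes
\begin{equation}
\fl \frac{d\Xi}{d\zeta}=\Lambda\Xi+\Phi(\zeta,\Xi),\qquad
\Phi=\frac{\{B-N/z,\Xi\}+i[A,\Xi]-\Xi^2-\rho}{z}.
\end{equation}
The map $\Lambda=\{\Omega,\cdot\}$ is positive definite for the Hilbert--Schmidt inner product.
Also $\Phi(\zeta,0)=O(|\zeta|^{-1})$, and $\Phi$ has Lipschitz constant $O(|\zeta|^{-1/2})$ on $\|\Xi\|\le1$.

Put $u=e^{i\pi/4}$.
If $-\pi/8<\arg\zeta<9\pi/8$, the ray $\zeta+\tau u$, $\tau\ge0$, stays in this sector and satisfies $|\zeta+\tau u|\ge|\zeta|\sin(\pi/8)$.
On the union of these rays with $|\zeta|>r_0$, consider the equation
\begin{equation}
\Xi(\zeta)=-u\int_0^\infty e^{-\tau u\Lambda}\,\Phi\left(\zeta+\tau u,\Xi(\zeta+\tau u)\right)d\tau
\end{equation}
for holomorphic $\Xi$, with the norm $\sup\|\zeta\,\Xi(\zeta)\|$.
The exponential decays in $\tau$.
The right-hand side is therefore bounded at $\Xi=0$ uniformly in large $r_0$, and has Lipschitz constant $O(r_0^{-1/2})$ on any fixed ball.
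For large $r_0$ it has a fixed point.
This gives a solution $R_+=R_0+O(z^{-2})$ for large $|z|$ in the sector $-\pi/16<\arg z<9\pi/16$.

Let $Y_+$ be a fundamental matrix of $\nabla Y=R_+Y$ in that region.
It solves $\cK Y_+=0$ and extends to an entire function.
Its columns $\psi$ satisfy $\partial_t|\psi|^2=2\,\re\psi^\dagger R_+\psi$, where $z=t+is$.
Hence $\psi$ and $\nabla\psi$ have Gaussian decay as $t\to+\infty$ for each fixed $s$.

There are no further solutions which are square integrable at $+\infty$.
For large real $z$ we have $U>0$, so $|\psi|^2$ is convex, and a square integrable solution which vanishes at one such point vanishes identically.
The space of these solutions thus has dimension at most $n$.

On the real axis, $Y_+^\dagger\nabla Y_+-(\nabla Y_+)^\dagger Y_+$ is constant and decays, so it is zero.
Therefore $R_+(\bar z)=R_+(z)^\dagger$, which extends the expansion to $\re z\ge0$.
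The reflection $z\to-z$ gives $Y_-$ and the same expansion for $\re z\le0$.
This proves (\ref{asym}), also for the operator (\ref{Kgen}).

Next let $t_1$ be a real zero of $\det Y$, where $Y=Y_+$ or $Y_-$.
Choose the basis so that $Y=(Y_1,Y_2)$, with $Y_1(t_1)=0$ and $Y_2(t_1)$ injective.
By uniqueness for the differential equation, $Y_1'(t_1)$ is injective.
By the vanishing Wronskian above, its range is orthogonal to that of $Y_2(t_1)$.
Hence $Y=\widetilde Y\,\mathrm{diag}(z-t_1,1)$ in block form, with $\widetilde Y(t_1)$ invertible.
It follows that
\begin{equation}
R=\frac{\Pi}{z-t_1}+\textrm{regular terms}, \label{pole}
\end{equation}
where $\Pi$ is the orthogonal projection onto the range of $Y_1'(t_1)$.
Its rank equals both $\dim\ker Y(t_1)$ and the order of the zero.

Finally, fix a real $t_0$ at which $Y_\pm$ are invertible.
Let $\nu_+$ count the zeros of $\det Y_+$ in $(t_0,\infty)$, and $\nu_-$ those of $\det Y_-$ in $(-\infty,t_0)$, with multiplicity.
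Let $n_+$ and $n_-$ be the numbers of positive and negative eigenvalues of $\Gamma=R_-(t_0)-R_+(t_0)$.
Then the number $\cN$ of negative eigenvalues of $\cK$ and its nullity $m$ are
\begin{equation}
\cN=\nu_++\nu_-+n_-,\qquad m=n-n_+-n_-. \label{Morse}
\end{equation}
This is the matrix oscillation theorem (see, e.g.,~\cite{Coppel}), and we recall the argument.
The form domain is the direct sum of the functions vanishing at $t_0$ and the continuous functions which are decaying solutions on each side of $t_0$.
The two parts are orthogonal for the form of $\cK$, and on the second the form is $\psi(t_0)^\dagger\Gamma\psi(t_0)$.
For the first, the Dirichlet eigenvalues on $(t,\infty)$ are continuous and strictly increasing in $t$, and positive for large $t$.
Zero is such an eigenvalue with multiplicity $\dim\ker Y_+(t)$, so $\nu_+$ of them are negative at $t=t_0$.
The left half-line is treated in the same way.

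\section{Demonstration of equations (\ref{index}) and (\ref{count})}

We work in the momentum representation, where the zeros of $\det Y_\pm$ can be controlled.
The Fourier transform of $K$, multiplied on both sides by $\Omega^{-1}$, is an operator of the form (\ref{Kgen}) in the variable $p$, with
\begin{equation}
\fl A=\frac{B\Omega^{-1}+\Omega^{-1}B}{2},\qquad
\widehat U(p)=\Omega^{-2}p^2+\Omega^{-1}U_0\Omega^{-1}-A^2,\qquad U_0=U(0).
\end{equation}
It has index $\cN(E)$ and nullity $m(E)$.
For this operator, the first equation in (\ref{BN}) is solved by $i\widehat B=\frac12(B\Omega^{-1}-\Omega^{-1}B)$.
Then
\begin{equation}
A^2+\widehat B^2+i[A,\widehat B]=(A-i\widehat B)(A+i\widehat B)=\Omega^{-1}B^2\Omega^{-1},
\end{equation}
and the second equation becomes
\begin{equation}
\{\Omega^{-1},\widehat N\}=\Omega^{-1}(B^2-\Omega-U_0)\Omega^{-1}=\{\Omega^{-1},N\}.
\end{equation}
Thus $\widehat N=N$, and $w$ is the same in both representations.
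For the rest of this appendix, $Y_\pm$, $R_\pm$, $t_0$, $\nu_\pm$ and $\Gamma$ refer to the momentum representation.
For matrices we write $\im R=(R-R^\dagger)/2i$.

\subsection*{The phases of the decaying solutions}

For a solution $\psi$, define the current $\jmath=\im(\psi^\dagger\nabla\psi)$ at $p=t+is$.
The differential equation gives
\begin{equation}
\partial_t\jmath=\im(\psi^\dagger\widehat U\psi)=2ts\,|\Omega^{-1}\psi|^2. \label{jt}
\end{equation}
Let $\mathcal{Q}_\pm=\{\pm t\ge0,\ s>0\}$.
Integrating (\ref{jt}) from $t=\pm\infty$ shows that $\jmath<0$ in $\mathcal{Q}_\pm$ for every nonzero combination of the columns of $Y_\pm$.
Hence
\begin{equation}
\det Y_\pm\ne0\quad\textrm{and}\quad\im R_\pm<0\qquad\textrm{in }\mathcal{Q}_\pm. \label{Herg}
\end{equation}

Let $\Sigma=\{|t|<|t_0|+1,\ 0<s<s_0\}$, with $s_0$ so small that both $Y_\pm$ are invertible in $\Sigma$.
On the simply connected set $\mathcal{Q}_\pm\cup\Sigma$, let $\ell_\pm$ be a primitive of $\trc(R_\pm+\Omega^{-1}p+\widehat B)$.
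This function is $w/p+O(p^{-2})$ at infinity, so the primitive can be fixed by
\begin{equation}
\ell_\pm(p)-w\log p\to0\qquad\textrm{as }p\to\infty\textrm{ in }\mathcal{Q}_\pm,
\end{equation}
with $0\le\arg p\le\pi$.
On the real axis the derivative of $\ell_\pm$ is real, and by (\ref{pole}) its residues are the orders of the zeros of $\det Y_\pm$.
Passing above these poles, we find
\begin{equation}
\im\ell_+(t_0)=\pi\nu_+,\qquad \im\ell_-(t_0)=\pi(w-\nu_-). \label{phase}
\end{equation}

Both primitives are defined on the connected set $\mathcal{C}=\Sigma\cup\{is:s>0\}$, and $\ell_+-\ell_-\to0$ as $s\to\infty$.
If $m(E)=n$, then $R_+=R_-$, and so $\ell_+=\ell_-$ on $\mathcal{C}$.
Equations (\ref{phase}) and (\ref{Morse}) now give $\cN=\nu_++\nu_-=w$.
This proves (\ref{index}), with no restriction on the energy.

\subsection*{A comparison solution above the threshold}

Now let $E>E_*$.
By (\ref{Estar}), we may shift $x$ before taking the Fourier transform so that $U_0<\Omega$.
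On the axis $p=is$, the differential equation and the current are
\begin{equation}
\fl \psi_{ss}+2A\psi_s+(\Omega^{-1}U_0\Omega^{-1}-\Omega^{-2}s^2)\psi=0,\qquad
\jmath=-\re\psi^\dagger\psi_s-\psi^\dagger A\psi.
\end{equation}
The modified current $\tilde\jmath=\jmath-s\,\psi^\dagger\Omega^{-1}\psi$ therefore satisfies
\begin{equation}
\partial_s\tilde\jmath=-|\psi_s+s\Omega^{-1}\psi|^2-(\Omega^{-1}\psi)^\dagger(\Omega-U_0)(\Omega^{-1}\psi).
\end{equation}
This is strictly negative for every nonzero solution.

The solutions with $\psi(is_1)=0$ form an $n$-dimensional space on which $\tilde\jmath\ge0$ for $0\le s\le s_1$.
By compactness of the Grassmannian, these spaces have a limit point as $s_1\to\infty$.
On the limit space $\tilde\jmath\ge0$ for all $s\ge0$.
Since $\tilde\jmath$ decreases strictly, $\jmath\ge\tilde\jmath>0$ there for every nonzero solution.
By (\ref{jt}), $\jmath$ is constant along the real axis, and so it is positive there too.

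Let the columns of $X$ span this space.
Then $X$ is invertible, and $Z=(\nabla X)X^{-1}$ has $\im Z>0$, on the real axis and on the positive imaginary axis.
By (\ref{pole}), $\im R_\pm\le cs$ in $\Sigma$ for some constant $c$.
After reducing $s_0$ and using (\ref{Herg}), we have
\begin{equation}
\im(Z-R_\pm)>0\qquad\textrm{on }\mathcal{C}\textrm{ and at }t_0.
\end{equation}

The two determinants
\begin{equation}
\det\left(\begin{array}{cc}Y_\pm&X\\ \nabla Y_\pm&\nabla X\end{array}\right)=\det Y_\pm\,\det X\,\det(Z-R_\pm)
\end{equation}
are Wronskians of the same system, so their ratio is constant.
With the principal matrix logarithm, it follows that
\begin{equation}
\ell_+-\ell_-+\trc\log(Z-R_+)-\trc\log(Z-R_-) \label{const}
\end{equation}
is constant on $\mathcal{C}$.
As $s\to\infty$, we have $R_+-R_-=O(s^{-2})$, while $\im(Z-R_\pm)$ is bounded below by a positive multiple of $s$.
The difference of the logarithms thus tends to zero, and the constant is zero.

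Write $\varphi(W)=\im\trc\log W$, and take $W=Z(t_0)-R_-(t_0)$.
The imaginary part of (\ref{const}) at $t_0$, together with (\ref{phase}) and (\ref{Morse}), gives
\begin{equation}
\cN-w=n_-+\frac{\varphi(W)-\varphi(W+\Gamma)}{\pi}. \label{exact}
\end{equation}

For any $W$ with $\im W>0$ and any vector $v\ne0$, we have $\im v^\dagger W^{-1}v<0$ and
\begin{equation}
\det(W+\tau vv^\dagger)=(1+\tau v^\dagger W^{-1}v)\det W.
\end{equation}
Adding a positive matrix of rank one therefore lowers $\varphi$ by an amount strictly between $0$ and $\pi$.
Subtracting one raises $\varphi$ by such an amount.
Apply this successively to the terms of the spectral decomposition of $\Gamma$.
The right-hand side of (\ref{exact}) then becomes a sum of $n_++n_-=n-m$ numbers, each strictly between $0$ and $1$.
Hence $0<\cN-w<n-m$ if $m<n$, and $\cN=w$ if $m=n$.
This proves (II).

\section{Derivation of equation (\ref{PQ}) and the number of crossings}

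Represent $\phi_j$ by $\xi^j$, and write $D=d/d\xi$.
Then $d/dx$ acts as $-\xi$, and $x$ acts as $\xi+D$.
For $y=\sum_jc_j\phi_j$, the conditions defining $\cV_k$ are $c_0=0$ and $\gamma c_1+2\kappa c_2=0$, which gives the basis (\ref{basis}).
Put $J=D\eta-l-\kappa(k+1)$, so that
\begin{equation}
J\xi^j=[\kappa(j-k)-l]\xi^j+\gamma j\xi^{j-1}+\kappa j(j-1)\xi^{j-2}. \label{J}
\end{equation}
From (\ref{Sd}) we have $\delta=\xi\eta+J=\eta\xi+J-\kappa$ and
\begin{equation}
\xi S+S\xi=x\xi x+\eta\xi\eta-2(k+1+\kappa l)\xi.
\end{equation}
We substitute these into $\cL=-\xi^3+\xi S+S\xi-\delta\xi^{-1}\delta-4\bD^2\xi^{-1}$, and use $(J-\kappa)\eta=\eta J$.
On $\cV_k$ this gives
\begin{equation}
\fl \cL=2\xi^2D+D\xi D-2(k+\kappa l)\xi-2\eta J-(J-\kappa)\xi^{-1}J-4\bD^2\xi^{-1}. \label{Lxi}
\end{equation}
This operator raises the degree by at most one, and the coefficient taking $\xi^j$ to $\xi^{j+1}$ is $2(1-\kappa^2)(j-k)$.
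Therefore $\cL$ maps $\cV_k$ into $\cP_k$.
The pairing $\int y\tilde y\,dx$ is nondegenerate on $\cP_k$.
Hence $\cL$ has a nonzero kernel on $\cV_k$ exactly when the first $k-1$ columns of $T$ are linearly dependent.
This holds for complex $l$ and $\mu$ as well.

If these columns are dependent, each matrix in (\ref{Pf}) is singular, so $P_k=Q_k=0$.
Suppose instead that they are independent.
Let $T_0$ be the upper left block of size $k-1$.
Its nullity $d$ has the parity of $k-1$.
The last two rows of $T$ act injectively on $\ker T_0$, so $d\le2$, and we can choose $d$ of these rows which act invertibly on it.
The principal submatrix formed from $T_0$ and these $d$ indices is one of those in (\ref{Pf}), and it is nonsingular.
Indeed, for a null vector, pairing the first $k-1$ equations with $\ker T_0$ shows that its last $d$ entries vanish.
The remaining part then lies in $\ker T_0$ and is annihilated by the chosen rows, so it vanishes too.
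Thus $P_k$ and $Q_k$ are not both zero.
Together with (\ref{crit}), this proves (\ref{PQ}).

To count the solutions, write $\cL=\cL_0+l\cL_1+\mu\cL_2$.
From (\ref{Lxi}), $\cL_2=-\xi^{-1}$, while $\cL_1$ is $2\gamma$ plus terms which lower the degree.
Since $\gamma\ne0$, the operator $l\cL_1+\mu\cL_2$ is injective on $\cV_k$ whenever $(l,\mu)\ne(0,0)$.
Replacing $\cL_0$ by $l_0\cL_0$ makes the two Pfaffians homogeneous in $(l_0,l,\mu)$, of degrees $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$.
By the preceding paragraph, they have no common zero on the projective line $l_0=0$.
They therefore have no common factor, and neither vanishes identically.
B\'ezout's theorem gives exactly $\lfloor k/2\rfloor\lceil k/2\rceil=\lfloor k^2/4\rfloor$ solutions of (\ref{PQ}), counted with multiplicity.

At $\kappa=0$ the problem is that of $H_R$, with $\gamma=2g$, $l=-2\epsilon$ and $\bD=\Delta$.
Here we use the following result of~\cite{KRW}.
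For integers $l$ and $L\ge1$, define $q_{-1}=0$, $q_0=1$ and
\begin{equation}
q_j=\left[\Delta^2+j\gamma^2-j(j+|l|)\right]q_{j-1}-j(j-1)(L-j+1)\gamma^2q_{j-2}. \label{KRWrec}
\end{equation}
If $g,\Delta>0$ and $q_L=0$, then $E=L+|l|/2-g^2$ is a doubly degenerate level of $H_R$.

This energy is $\lambda_k$ with $k=2L+|l|$.
For $\gamma\ne0$, the recurrence shows that $q_L$ is the characteristic polynomial, in $\Delta^2$, of an irreducible real symmetric tridiagonal matrix.
It thus has $L$ distinct real roots.
As $\gamma\to0$ they tend to the positive numbers $j(j+|l|)$, $1\le j\le L$.
For small $\gamma>0$ they are all crossings, so $q_L$ divides both Pfaffians at this value of $l$, as polynomials in $\Delta^2$.
The remainders of the division are polynomial in $\gamma$, so the divisibility holds for all $\gamma$.

Summing over $l=-k+2,-k+4,\ldots,k-2$, we obtain
\begin{equation}
\sum_l\frac{k-|l|}{2}=\left\lfloor\frac{k^2}{4}\right\rfloor
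\end{equation}
distinct real solutions of (\ref{PQ}) for every $\gamma\ne0$.
They exhaust the B\'ezout number, so each is simple.
The Pfaffians have real coefficients which are polynomial in $\kappa$ and $\gamma$.
By the implicit function theorem, all these solutions continue as real, simple solutions, analytic in $(\kappa,\gamma)$ near $\kappa=0$.
Those with $\mu>l^2$ keep this property for small $|\kappa|$, and for small $|\gamma|$ this includes all of them.
This completes the proof of (III).

\end{document}
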